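# Scattering for the Vlasov–Maxwell system without constraints and without loss of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct modified wave operators for the relativistic Vlasov–Maxwell system in three dimensions. The radiation field satisfies no constraint equation and may decay as slowly as $|u|^{-a}$ for any $a>1/2$, the finite-energy threshold. The asymptotic distribution function needs only a logarithmic modulus of continuity. For small distribution functions and arbitrarily large fields, the scattering map acts in a single Banach space, with no loss of derivatives or weights.

## 1. Introduction

Write $\langle v\rangle=\sqrt{1+|v|^2}$, $\hat v=v/\langle v\rangle$ and $F=(E,B)$. We study
$$\partial_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B)\cdot\nabla_vf=0,$$
$$\partial_tE=\nabla\times B-\int\hat vf\,dv,\qquad \partial_tB=-\nabla\times E,\qquad \nabla\cdot E=\int f\,dv,\qquad \nabla\cdot B=0 .$$
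No sign condition is imposed on $f$.

### 1.1. Known results

Small-data global existence goes back to Glassey–Strauss [GS2]. Wei–Yang [WY] allowed large fields. Modified scattering was proved in [B1, PB, Br] and refined in [MPB]. The preprint [O] announces large-data global regularity for the Cauchy problem; we do not use it.

To our knowledge, the best result on the final state problem is Bigorgne's [B2]. He constructs a solution on $[T,\infty)$ with prescribed asymptotic distribution $f_\infty$ and radiation field $\underline\alpha^\infty(u,\omega)$ under the following assumptions.

- $f_\infty$ has at least nine derivatives, bounded by $M\langle z\rangle^{-20}\langle v\rangle^{-25}$.
- $\underline\alpha^\infty$ has at least nine derivatives in a weighted $L^2$ space corresponding to decay faster than $|u|^{-3/2}$.
- Two constraint equations hold, which determine $\int\underline\alpha^\infty du$ in terms of $f_\infty$.
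- $\log T\gtrsim M^2$.

For small $M$ he obtains a scattering map, which loses at least seven derivatives as well as weights.

For Vlasov–Poisson, the scattering map was constructed in [FOPW], and its losses were removed in [B3]. Section 1.3 of [B3] raises the problem of identifying a Banach space on which the Vlasov–Maxwell scattering map acts. We give such a space.

### 1.2. Setting

Fix $a\in(\frac12,1)$ and $q\ge10$.

**Distribution functions.** For $p=(x,v)\in\mathbb R^6$, let $\lambda(p)=2\langle x\rangle\langle v\rangle^2$. Let $\|h\|$ be the least $M$ such that
$$|h(p)|\le M\lambda(p)^{-q},\qquad |h(p)-h(p')|\le M\lambda(p)^{-q}\Big(\frac{\log\lambda(p)}{\log|p-p'|}\Big)^2\quad\text{for }0<|p-p'|\le\tfrac12 .$$
This defines a Banach space $\mathcal D$.

**Fields.** Put
$$\tau_+=1+|t|+|x|,\qquad \tau_-=1+\big||t|-|x|\big|,\qquad N_F=tE+x\times B .$$
For $I=\mathbb R$ or $I=[T,\infty)$, let $\mathcal X(I)$ be the Banach space of locally Lipschitz fields on $I\times\mathbb R^3$ with
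$$\|F\|=\sup\Big[\tau_+\tau_-^a\big(|F|+\tau_-|\nabla_{t,x}F|\big)+\tau_+^a\big(|N_F|+\tau_-|\nabla_xN_F|\big)\Big]<\infty .$$
For a Lipschitz function, $|\nabla\cdot|$ denotes the local Lipschitz constant. Let $\mathcal X=\mathcal X(\mathbb R)$, and let $\mathcal F\subset\mathcal X$ be the closed subspace of vacuum Maxwell fields. Since $a>1/2$, all these fields have finite energy.

**Solutions.** A *dispersive solution* on $I$ is a pair $(f,F)$ such that $F\in\mathcal X(I)$, $f(t)\in\mathcal D$ for $t\in I$, $f$ is constant along the characteristics of $F$, and Maxwell's equations hold in distributions.

**Scattering states.** The field of a unit charge in uniform motion with momentum $v$, at displacement $y$ from its present position, is
$$\Gamma(y,v)=\frac{\langle v\rangle\,(y,\ \hat v\times y)}{4\pi\,(|y|^2+(v\cdot y)^2)^{3/2}} .$$
For $h\in\mathcal D$ and $t>0$, set
$$G_h^\infty(t,x)=\iint\Gamma(x-t\hat v,v)\,h(z,v)\,dz\,dv,\qquad \mathrm{Lor}_h(v)=N_{G_h^\infty}(1,\hat v).$$
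Both depend only on the marginal $\int h\,dz$, and $G_h^\infty$ is homogeneous of degree $-2$. Let $P(v)=\nabla_v\hat v=\langle v\rangle^{-1}(\mathrm{Id}-\hat v\otimes\hat v)$. For $F\in\mathcal X$, put
$$\mathcal C_F(t,v)=-P(v)\int_0^tN_F(s,s\hat v)\,ds .$$
To a pair $(h,F_+)\in\mathcal D\times\mathcal F$ we attach the correction
$$\mathcal C(t,v)=\mathcal C_{F_+}(t,v)-\log t\;P(v)\,\mathrm{Lor}_h(v).\tag{1}$$
A dispersive solution has *future state* $(h,F_+)$ if, as $t\to+\infty$,
$$\|F(t)-F_+(t)\|_{L^2}\to0,\qquad f\big(t,z+t\hat v+\mathcal C(t,v),v\big)\to h(z,v)\quad\text{in }L^1\cap L^\infty .\tag{2}$$
The state is unique. Indeed, conservation of the vacuum energy determines $F_+$, and $\lim\int f\,dx$ determines the marginal of $h$, hence $\mathcal C$.

Past states are defined by the time reversal $(f,E,B)\mapsto(f(-t,x,-v),E(-t,x),-B(-t,x))$, which preserves our norms.

### 1.3. Results

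**Theorem 1 (wave operator).** For each $\Lambda>0$ there is $\varepsilon=\varepsilon(\Lambda,a,q)>0$ with the following property. Let $(h,F_+)\in\mathcal D\times\mathcal F$ with $\|h\|\le M$ and $\|F_+\|\le\Lambda$. If $T\ge1$ and
$$M(1+M)^{q+2}\le\varepsilon\,T^{(1-a)/5},\tag{3}$$
then there is a dispersive solution on $[T,\infty)$ with future state $(h,F_+)$. If (3) holds with $T=1$, there is such a solution on $\mathbb R$.

Two dispersive solutions on the same interval with the same future state coincide, whatever their size.

**Theorem 2 (scattering map).**

(a) Every dispersive solution on $\mathbb R$ has past and future states $(h_\pm,F_\pm)\in\mathcal D\times\mathcal F$. For all $t$,
$$\iint\langle v\rangle f(t)+\tfrac12\|F(t)\|_{L^2}^2=\iint\langle v\rangle h_\pm+\tfrac12\|F_\pm(0)\|_{L^2}^2 .$$

(b) For each $\Lambda$ there are $\varepsilon_1,C>0$ such that $\mathscr S:(h_-,F_-)\mapsto(h_+,F_+)$ and its inverse are defined on
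$$\mathcal B=\{(h,F)\in\mathcal D\times\mathcal F:\ \|h\|\le\varepsilon_1,\ \|F\|\le\Lambda\}.$$
If either state belongs to $\mathcal B$, then
$$C^{-1}\|h_-\|\le\|h_+\|\le C\|h_-\|,\qquad \|F_+-F_-\|\le C\|h_-\| .$$
Both maps are continuous on $\mathcal B$ for the energy distance $\|\langle v\rangle(h-h')\|_{L^1}+\|(F-F')(0)\|_{L^2}$.

**Theorem 3 (radiation fields and classical solutions).** Let $\Phi\in C^4(\mathbb R\times\mathbb S^2;\mathbb R^3)$ satisfy $\omega\cdot\Phi=0$ and
$$|\partial_u^i\nabla_\omega^j\Phi(u,\omega)|\le\Lambda_0\langle u\rangle^{-a-i},\qquad i+j\le4 .\tag{4}$$

(a) There is $F_\Phi\in\mathcal F$, with $\|F_\Phi\|\le C_a\Lambda_0$, such that for every $h\in\mathcal D$ the solution with future state $(h,F_\Phi)$ satisfies
$$\lim_{\rho\to\infty}\rho\,F(u+\rho,\rho\omega)=(\Phi,\ \omega\times\Phi)(u,\omega).$$

(b) If $h\in C^2$ and $\lambda^q|\nabla^jh|$ is bounded for $j\le2$, the solution given by Theorem 1 is classical: $f,F\in C^1$.

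(c) Suppose (4) also holds with some $a'>1$ in place of $a$. Then, for $F_+=F_\Phi$, Theorem 1 and (a), (b) remain true with the term $\mathcal C_{F_+}$ deleted from (1). The constants then depend on this stronger bound.

In the notation of [B2], $\underline\alpha^\infty=-2\Phi$. By Sobolev embedding, the states treated there satisfy the hypotheses of (b) and (c) with $q=10$ and $a'=3/2$. (In the norms used in [B2, §4], each $\partial_u$ carries a factor $\langle u\rangle$.)

### 1.4. What is new

1. **The constraint equations are removed.** The data $h$ and $\Phi$ are independent. In [B2] the constraints make the field an isotropic Coulomb field, to leading order, at spatial infinity. We do not require this.
2. **The decay reaches the finite-energy threshold.** The exponent $3/2$ becomes any $a>1/2$. The correction to the trajectories can then grow like a power. For $\Phi=\langle u\rangle^{-a}(e-(e\cdot\omega)\omega)$, formula (29) gives $t^{a-1}\mathcal C_{F_\Phi}(t,0)\to-\frac{4a}{3(1-a)}e$.
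3. **No derivative of $h$ is needed.** Two derivatives suffice for a classical solution, in place of nine.
4. **The time $T$ is polynomial in $M$**, in place of exponential.
5. **The scattering map has no loss in $\mathcal D\times\mathcal F$.**

Unlike [B2], we do not propagate higher Sobolev norms or track the dependence on $\Lambda$. Continuity of $\mathscr S$ is claimed only for the energy distance.

We write $F$ as a free field plus the advanced field of the particles. This is Dirac's decomposition [Di]; Calogero [C] used its retarded version with zero free field. We use the Liénard–Wiechert formula, the Lagrangian form of the Glassey–Strauss representation [GS1]. The correction $\mathcal C_F$ is of Dollard type [Do] and is related to the dynamical coordinates of [B3]. Lemma 5 uses the null structure as in [WY, B1, B2]. The iteration converges by Osgood's lemma, as in [Ch].

## 2. Characteristics in a given field

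We first record why $\mathcal D$ is stable under Hölder changes of variables.

**Lemma 4.** Let $L,m\ge1$, $\lambda\ge2$ and $0<\delta\le\frac12$. Suppose that $\lambda(p),\lambda(p')\in[\lambda/L,L\lambda]$ and $|p-p'|\le(e^L\lambda)^m\delta^{1/m}$. Then, for $g\in\mathcal D$,
$$|g(p)-g(p')|\le C_{m,q}L^{q+2}\|g\|\,\lambda^{-q}(\log\lambda/\log\delta)^2 .$$

*Proof.* If $\delta\le(e^L\lambda)^{-2m^2}$, then $|p-p'|\le\delta^{1/(2m)}\le\frac12$, and we use the modulus of continuity of $g$. Otherwise $|\log\delta|\le2m^2(L+\log\lambda)$, and we use the bound on $|g|$. ∎

In Sections 2 and 3, $F\in\mathcal X$ is any field with $\|F\|\le\Lambda$. Constants in $\lesssim$ and $\sim$ depend only on $\Lambda,a,q$. Let $K_F(t,x,w)=E+w\times B$. The characteristic system
$$\dot X=\hat V,\qquad\dot V=K_F(t,X,\hat V)$$
has a bounded, Lipschitz, divergence-free right side. Its flow preserves Lebesgue measure and, by Lemma 4, the space $\mathcal D$.

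We have $|P|\le\langle v\rangle^{-1}$ and $|\nabla P|\lesssim\langle v\rangle^{-2}$. As a function of $\hat v$, $P$ has derivative $O(\langle v\rangle)$. Also $\tau_-(s,s\hat v)\gtrsim s\langle v\rangle^{-2}$. Hence, for $t\ge0$,
$$|\mathcal C_F|\lesssim t^{1-a}/\langle v\rangle,\qquad |\nabla_{\hat v}\mathcal C_F|\lesssim\langle v\rangle t^{1-a},\qquad|\nabla_v\mathcal C_F|\lesssim t^{1-a}.\tag{5}$$

**Lemma 5.** Let $X$ be any $C^1$ curve with velocity $w$, $|w|<1$. Along $(t,X(t),w(t))$,
$$\int_{\mathbb R}\Big[|K_F|+\sqrt{1-|w|^2}\,\big(|F|+\langle t\rangle|\nabla_xK_F|\big)\Big]dt\lesssim1 .$$

*Proof.* By time reversal, consider $t\ge0$. Where $|X|\le1$, the integrand is $\lesssim\tau_+^{-2a}$. Elsewhere put $\omega=X/|X|$ and
$$\kappa=1-\omega\cdot w=\tfrac d{dt}(t-|X|).$$
Then $|w-\omega|^2\le2\kappa$ and $1-|w|^2\le2\kappa$. Apply the identity
$$(t+|x|)(E+\omega\times B)=2N_F+(|x|-t)(E-\omega\times B)$$
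to $F$ and to $\partial_jF$, noting that $N_{\partial_jF}=\partial_jN_F-e_j\times B$. This gives
$$|K_F|+\tau_-|\nabla_xK_F|\lesssim\tau_+^{-1-a}+\sqrt\kappa\,\tau_+^{-1}\tau_-^{-a}.$$
By Young's inequality, the integrand is $\lesssim\tau_+^{-2a}+\kappa\tau_-^{-2a}$. Integrate the first term in $t$ and the second in the increasing variable $t-|X(t)|$. ∎

For the characteristic with $(X,V)(0)=p$, write
$$\zeta=\langle X(0)\rangle,\qquad\gamma=\langle V(0)\rangle,\qquad\lambda=\lambda(p)=2\zeta\gamma^2,\qquad Y=X-t\hat V,$$
$$\Omega_tp=\big(Y(t)-\mathcal C_F(t,V(t)),\ V(t)\big).$$
Each $\Omega_t$ is a measure-preserving homeomorphism of $\mathbb R^6$. Lemma 5 gives $|V(t)-V(0)|\lesssim1$, so $\langle V(t)\rangle\sim\gamma$.

**Lemma 6.** There is $t_0\sim\lambda$ such that
$$|t|-|X(t)|\gtrsim|t|/\gamma^2\qquad(|t|\ge t_0).\tag{6}$$
For all $t$, with $\tau=\tau_+(t,X(t))$,
$$|\dot V|\lesssim\min(\tau^{-1},\lambda\tau^{-1-a}),\qquad|\ddot V|\lesssim\lambda^2\tau^{-2-a}.\tag{7}$$
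The limit $\Omega p=(z,v)=\lim_{t\to\infty}\Omega_tp$ exists. For $t\ge1$,
$$|V-v|\lesssim\lambda t^{-a},\qquad|Y|\lesssim\zeta+t^{1-a},\qquad|Y-\mathcal C_F(t,v)-z|+|\Omega_tp-\Omega p|\lesssim\lambda^2t^{1-2a},\tag{8}$$
and $\lambda(\Omega_tp)\sim\lambda(\Omega p)\sim\lambda$.

*Proof.* It suffices to consider $t\ge0$. We have
$$t\dot V=N_F-Y\times B,\qquad\dot Y=-P(V)(N_F-Y\times B).$$
By Lemma 5, $\int|B|/\langle V\rangle\,dt\lesssim1$. Gronwall's inequality in both directions gives
$$|Y(t)|\lesssim|Y(0)|+t^{1-a}/\gamma,\qquad|Y(0)|\lesssim|Y(t)|+t^{1-a}/\gamma .\tag{9}$$
Take $t_0=C_0\lambda$. For $t\ge t_0$ we have $\gamma\le(t/C_0)^a$, so $|Y|\lesssim C_0^{-a}t/\gamma^2$. Since $1-|\hat V|\gtrsim\gamma^{-2}$, a large $C_0$ gives (6). Thus $\tau_+\lesssim\lambda\tau_-$ along the whole trajectory, and (7) follows.

In the convex cone described by (6), $|F|+|\nabla_xN_F|\lesssim\gamma^2t^{-1-a}$. For $t\ge t_0$ we therefore get, successively,
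$$t|\dot V|\lesssim t^{-a},\qquad|V-v|\lesssim t^{-a},\qquad|X-t\hat v|\lesssim\zeta+t^{1-a}/\gamma,$$
where $v=\lim V$. Consequently
$$\Big|\frac d{dt}\big(Y-\mathcal C_F(t,v)\big)\Big|=\big|P(v)N_F(t,t\hat v)-P(V)\big(N_F(t,X)-Y\times B\big)\big|\lesssim\zeta\gamma t^{-1-a}+t^{-2a}.$$
So $z$ exists. For $t\ge t_0$, using (5),
$$|Y-\mathcal C_F(t,v)-z|+|\Omega_tp-\Omega p|\lesssim\zeta\gamma t^{-a}+t^{1-2a}\lesssim\zeta^{1-a}.$$

Since $t_0^{1-a}/\gamma\lesssim\zeta^{1-a}$, the first component $Z$ of $\Omega_tp$ equals $Y(\min(t,t_0))+O(\zeta^{1-a})$ for every $t\geq 0$. By (9), $|Z|\lesssim\zeta\lesssim|Z|+\zeta^{1-a}$. Hence $\langle Z\rangle\sim\zeta$, which proves the comparison of weights.

We have proved (8) for $t\ge t_0$. For $1\le t\le t_0$, it follows because $|V-v|\lesssim1$ and the other quantities are $O(\zeta)$. ∎

**Lemma 7.** Let $(X^i,V^i)$, $i=1,2$, be characteristics of fields $F^i$ with $\|F^i\|\le\Lambda$. Write $\delta$ for differences. Assume $|\delta V|\lesssim1$, and let $D(t)\ge\sup_x|\delta F(t,x)|$. For $T_0\le t\le t_1$,
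$$|\delta X(t)|+\gamma^{-1}\langle t\rangle|\delta V(t)|\lesssim_{T_0}|\delta X(t_1)|+\langle t_1\rangle|\delta V(t_1)|+\int_t^{t_1}\langle s\rangle D\,ds.\tag{10}$$
For $t\ge1$,
$$|\delta V(t)|\lesssim|\delta V(\infty)|+\gamma\sup_{s\ge t}\frac{|\delta Y(s)|}s+\int_t^\infty D\,ds.\tag{11}$$
If $F^1=F^2$ and $t\ge0$, then $|\delta V(t)|\lesssim\gamma|\delta p|$ and $|\delta X(t)|\lesssim\langle t\rangle|\delta p|$.

*Proof.* The curves $(1-\theta)X^1+\theta X^2$ have velocities satisfying $1-|w|^2\gtrsim\gamma^{-2}$. Apply Lemma 5 to them and integrate over $\theta\in[0,1]$. We get a function $c\ge0$ with $\int c\lesssim1$ and
$$|\delta\dot X|\lesssim\gamma^{-1}|\delta V|,\qquad|\delta\dot V|\lesssim c(t)\Big(\frac{\gamma|\delta X|}{\langle t\rangle}+|\delta V|\Big)+D .\tag{12}$$
Backward Gronwall gives
$$|\delta V(t)|\lesssim|\delta V(t_1)|+\int_t^{t_1}\big(\gamma c\,|\delta X|/\langle s\rangle+D\big)ds .$$
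Integrate in $t$ and use $s-t\lesssim_{T_0}\langle s\rangle$:
$$|\delta X(t)|\lesssim_{T_0}|\delta X(t_1)|+\langle t_1\rangle|\delta V(t_1)|+\int_t^{t_1}\big(c|\delta X|+\langle s\rangle D\big)ds .$$
A second application of Gronwall proves (10).

For (11), insert $|\delta X|\lesssim|\delta Y|+t|\delta V|/\gamma$ into (12) and apply Gronwall from infinity. For the last claim, insert $|\delta X(t)|\lesssim|\delta p|+t\gamma^{-1}\sup_{[0,t]}|\delta V|$ and apply Gronwall forward. ∎

**Proposition 8.** The map $\Omega$ is a measure-preserving homeomorphism of $\mathbb R^6$, and $\|g\circ\Omega^{\pm1}\|\lesssim\|g\|$. If $f$ is transported by $F$ from $f(0)=f_0\in\mathcal D$, then
$$f\big(t,z+t\hat v+\mathcal C_F(t,v),v\big)\to f_0\circ\Omega^{-1}\quad\text{in }L^1\cap L^\infty.\tag{13}$$

*Proof.* Take two characteristics of $F$, and put $\ell=\Omega p$. If $|\delta p|\le1$, the last claim of Lemma 7, (5) and (8) give
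$$|\delta\ell|\lesssim\lambda^2(t|\delta p|+t^{1-2a})\qquad(t\ge1).$$
If $|\delta\ell|\le1$, then (5) and (8) give $|\delta Y(s)|/s\lesssim|\delta\ell|+\lambda^2t^{-2a}$ for $s\ge t$. Apply (11), and then (10) between $0$ and $t$:
$$|\delta p|\lesssim\lambda^3(t|\delta\ell|+t^{1-2a})\qquad(t\ge1).$$
Thus $\Omega$ is continuous and injective. It is proper by Lemma 6, hence onto by invariance of domain.

Choosing $t=|\delta p|^{-1/2}$ or $t=|\delta\ell|^{-1/2}$ shows that $\Omega^{\pm1}$ are Hölder on unit balls, with exponent $a-\frac12$ and constant $O(\lambda^3)$. Lemma 4 gives the norm bounds.

The maps $\Omega_t$ converge locally uniformly and distort $\lambda$ by a bounded factor. So $\int\varphi\circ\Omega=\lim\int\varphi\circ\Omega_t=\int\varphi$ for $\varphi\in C_c$. Finally, the left side of (13) is $f_0\circ\Omega_t^{-1}$. It is $O(\lambda^{-q})$, and $\Omega\circ\Omega_t^{-1}\to\mathrm{id}$ locally uniformly. ∎

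Let $\lambda_t(x,v)$ denote the weight $\lambda(p)$ of the characteristic through $(x,v)$ at time $t$.

**Lemma 9.** We have $\int\lambda_t(x,v)^{-4}dv\lesssim\tau_+^{-3}$.

*Proof.* Take $t\ge0$. If $t\le1$ or $|x|\ge2t$, then $\zeta\gtrsim\tau_+$ and the claim is immediate. Otherwise use
$$\lambda_t\sim\langle x-t\hat v-\mathcal C_F(t,v)\rangle\langle v\rangle^2 .$$
For dyadic $\zeta,\gamma\ge1$, consider the set of $v$ with $\gamma\le\langle v\rangle\le2\gamma$ and $|x-t\hat v-\mathcal C_F|\le\zeta$. By (5), any two of its points satisfy
$$t|\hat v-\hat v'|\le2\zeta+C\min\big(\gamma t^{1-a}|\hat v-\hat v'|,\ t^{1-a}/\gamma\big).$$
If $t^a\ge2C\gamma$, absorb the first alternative. If not, the second is $\lesssim t^{1-2a}\le1$. In both cases $|\hat v-\hat v'|\lesssim\zeta/t$.

Since $dv=\langle v\rangle^5d\hat v$, the set has measure $\lesssim\gamma^5\zeta^3t^{-3}$. Multiply by $\zeta^{-4}\gamma^{-8}$ and sum. ∎

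Fix $(t,x)$, and put $r=r(p)=|x-X(t)|$ and $d\nu=\lambda^{-4}dp$. Lemma 9 gives $\nu(r\le\epsilon)\lesssim\min(1,\epsilon^3\tau_+^{-3})$. Hence, for $0\le j<3$ and $0<\epsilon\le\infty$,
$$\int_{r\le\epsilon}r^{-j}d\nu\lesssim\frac{\min(\epsilon,\tau_+)^{3-j}}{\tau_+^3},\qquad\int_{r\ge\epsilon}r^{-3}d\nu\lesssim\frac{\log(2+\tau_+/\epsilon)}{\tau_+^3}.\tag{14}$$
For nonincreasing $D\ge0$ and $t\ge T_0$, polar coordinates give
$$\int D(t+r/2)\,r^{-1}d\nu\lesssim_{T_0}\langle t\rangle^{-3}\int_t^\infty\langle s\rangle D(s)\,ds.\tag{15}$$
Since $q\ge10$, we also have $\lambda^6|f_0|\,dp\le\|f_0\|\,d\nu$.

## 3. The advanced field

Differentiating $\Gamma$ gives $|\nabla_y^j\Gamma|+|\nabla_v\nabla_y^j\Gamma|\lesssim\langle v\rangle^{1+j}|y|^{-2-j}$ for $j\le2$. Suppose $|v-v'|\lesssim1$ and $\langle v\rangle\sim\gamma$, and let $d=\min(|y|,|y'|)$. For $j=0,1$ it follows that
$$|\nabla_y^j\Gamma(y,v)-\nabla_y^j\Gamma(y',v')|\lesssim\gamma^{1+j}d^{-2-j}\min\big(1,\ \gamma|y-y'|/d+|v-v'|\big).\tag{16}$$

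Given $(t,x)$ and a characteristic, let $s\ge t$ be the unique solution of $s-t=|X(s)-x|$. Away from the trajectory, set
$$R=s-t,\qquad n=\frac{X(s)-x}R,\qquad w=\hat V(s),\qquad k=1-n\cdot w,\qquad y=x-X(s)+Rw .$$
Since $1-|\hat V|\gtrsim\lambda^{-1}$ at all times and $\nabla_xs=-n/k$,
$$k\gtrsim\lambda^{-1},\qquad r/2\le R\lesssim\lambda r,\qquad|y|\gtrsim R/\lambda,\qquad|\nabla_xs|+R|\nabla_xn|\lesssim\lambda .\tag{17}$$

The advanced Liénard–Wiechert field is $G_p=G_p^c+G_p^{\rm rad}$, where
$$G_p^c=\Gamma(y,V(s)),\qquad G_p^{\rm rad}=(E^{\rm rad},\,n\times E^{\rm rad}),\qquad E^{\rm rad}=\frac{n\times\big((n-w)\times\ddot X(s)\big)}{4\pi k^3R}.$$
It solves Maxwell's equations in distributions with charge $\delta_{X(t)}$ and current $\dot X(t)\delta_{X(t)}$. This is the time reverse of the classical formula [J, §14.1].

For $f_0\in\mathcal D$, define the *advanced field* $G=G^c+G^{\rm rad}=\int G_p\,f_0(p)\,dp$. Put
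$$\sigma=1+\big|t+|x|\big| .$$
Then $\tau_-\le\sigma\le\tau_+$, and $\sigma=\tau_+$ for $t\ge0$.

**Proposition 10.** Let $M=\|f_0\|$, and let $f$ be transported by $F$ from $f_0$. Then $G$ is locally Lipschitz, solves Maxwell's equations with the sources of $f$, and satisfies
$$|G|\lesssim\frac M{\tau_+\sigma},\qquad|N_G|+\sigma|\nabla_xN_G|+\sigma^2|\nabla_{t,x}G|\lesssim\frac{M\log(2\sigma)}{\tau_+}.\tag{18}$$
In particular $\|G\|\lesssim M$. With $h=f_0\circ\Omega^{-1}$,
$$|G-G_h^\infty|\lesssim M\tau_+^{-2}t^{-1/4}\qquad(t\ge1).\tag{19}$$

*Proof.* Let $\tau=\tau_+(s,X(s))$. Since $t+|x|=s+|x|-|X(s)-x|$, we have $\sigma\le\tau$.

The kernels differentiated in Steps 1 and 2 are locally Lipschitz away from one point. They and their gradients are locally integrable. They therefore lie in $W^{1,1}_{\rm loc}$, and we may differentiate under the integral in distributions.

*Step 1: the radiation part.* Write $G_p^{\rm rad}=R^{-1}W(n,V(s))\dot V(s)$. The matrix $W$ satisfies $|W|\lesssim\lambda^3$ and $|\nabla W|\lesssim\lambda^4$ for $|n|\le1$ and $\langle V\rangle\sim\gamma$. By (7) and (17),
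$$|G_p^{\rm rad}|\lesssim\lambda^4\tau^{-1-a}r^{-1},\qquad|\nabla_xG_p^{\rm rad}|\lesssim\lambda^6\big(\tau^{-1-a}r^{-2}+\tau^{-2-a}r^{-1}\big).$$
Use $t=s-R$, $x=X(s)-Rn$ and $n\cdot E^{\rm rad}=0$. The terms containing $R$ cancel, leaving
$$N_{G_p^{\rm rad}}=sE^{\rm rad}+X(s)\times(n\times E^{\rm rad}).$$
So $N_{G_p^{\rm rad}}$ obeys the same two bounds with one more factor $\tau$. Integrating with (14),
$$|N_{G^{\rm rad}}|+\sigma\big(|G^{\rm rad}|+|\nabla_xN_{G^{\rm rad}}|\big)+\sigma^2|\nabla_xG^{\rm rad}|\lesssim M\tau_+^{-1}\sigma^{-a}.\tag{20}$$

*Step 2: reduction of the Coulomb part to equal times.* We have $|G_p^c|\lesssim\lambda^3r^{-2}$, so $|G^c|\lesssim M\tau_+^{-2}$. Since $\nabla_xy=\mathrm{Id}+R\,\ddot X(s)\otimes\nabla_xs$,
$$\nabla_xG_p^c=\nabla_y\Gamma(y,V(s))+O(\lambda^6\sigma^{-1-a}r^{-2}).\tag{21}$$
Let $y_0=x-X(t)$ and $\alpha=\sup_{[t,s]}|\dot V|\lesssim1$. Then $|y-y_0|\le\alpha R^2$ and $|V(s)-V(t)|\le\alpha R$. By (16) and (17),
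$$|\nabla_y\Gamma(y,V(s))-\nabla_y\Gamma(y_0,V(t))|\lesssim\lambda^4r^{-3}\min(1,\lambda^4\alpha r)\lesssim\lambda^6r^{-3}\min(1,r)^{1/2}.\tag{22}$$
Define $G^0(t,x)=\iint\Gamma(x-x',v)f(t,x',v)\,dx'dv$. Then (14) gives
$$|\nabla_x(G^c-G^0)|\lesssim M\big(\tau_+^{-3}\log(2\tau_+)+\tau_+^{-2}\sigma^{-1-a}\big).$$

*Step 3: the singular integral.* Let $|x-x'|\le\frac12$. By (10) and time reversal, the characteristics through $(x,v)$ and $(x',v)$ at time $t$ satisfy $|\delta X(0)|\lesssim|x-x'|$ and $|\delta V(0)|\lesssim\gamma|x-x'|$. Their weights are comparable. Lemma 4 gives
$$|f(t,x',v)-f(t,x,v)|\lesssim M\lambda_t(x,v)^{1-q}\big(\log|x-x'|\big)^{-2}.$$
Since $\Gamma$ is homogeneous of degree $-2$ in $y$, its gradient has mean zero on spheres. Its distributional gradient is $\mathrm{p.v.}\,\nabla_y\Gamma+\Gamma_0(v)\delta_0$, with $|\Gamma_0|+|\nabla\Gamma_0|\lesssim\langle v\rangle$. Thus
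$$\nabla_xG^0=\int\Gamma_0f(t,x,v)\,dv+\iint\nabla_y\Gamma(x-x',v)\big[f(t,x',v)-\mathbf 1_{|x-x'|\le1/2}f(t,x,v)\big]dx'dv.\tag{23}$$
Lemma 9, (14) and $\int_0^{1/2}\frac{d\rho}{\rho\log^2\rho}<\infty$ give $|\nabla_xG^0|\lesssim M\tau_+^{-3}\log(2\tau_+)$.

*Step 4: proof of (18).* The region $r\le\epsilon$ contributes $O(\epsilon)$ to $G$, uniformly, so $G$ is continuous. Fubini's theorem gives Maxwell's equations. These bound $\partial_tG$, since $\int|f|dv\lesssim M\tau_+^{-3}$. Finally,
$$|N_{G^c}|\lesssim\tau_+|G^c|,\qquad|\nabla_xN_{G^c}|\lesssim|G^c|+\tau_+|\nabla_xG^c|.$$
Together with Steps 1–3, this proves (18).

*Step 5: proof of (19).* The radiation part is $O(M\tau_+^{-2-a})$. Put $(z,v)=\Omega p$ and $y'=x-t\hat v$, so that $G_h^\infty=\int\Gamma(y',v)f_0\,dp$.

We have $y-y'=-Y(s)-t(w-\hat v)$ and $s\lesssim\lambda^2\tau_+$. By (8),
$$|y-y'|\lesssim\lambda\tau_+^{1/2},\qquad|V(s)-v|\lesssim\lambda t^{-1/2}.$$
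With $r_0=\min(r,|y'|)$, (16) yields
$$|G_p^c-\Gamma(y',v)|\lesssim\lambda^4\big(\tau_+^{1/4}r_0^{-5/2}+t^{-1/2}r_0^{-2}\big).$$
The image of $\nu$ under $p\mapsto t\hat v$ has density $\lesssim t^{-3}$ and is supported in the ball of radius $t$. Hence (14) also holds for $r_0$, and (19) follows. The same observation gives $|G_h^\infty|\lesssim\|h\|\tau_+^{-2}$ for $t\ge1$. ∎

## 4. Prescribing the future state

Fix $(h,F_+)\in\mathcal D\times\mathcal F$. Call $F=F_++H\in\mathcal X$ *admissible* if, for some $A$,
$$|H-G_h^\infty|\le At^{-17/8}\qquad(t\ge1).$$

**Lemma 11.** If $F$ is admissible, then $\mathcal C_F-\mathcal C$ converges uniformly to a function $b(v)$, at rate $O(At^{-1/8})$. For $|v-v'|\le1$,
$$|b|\lesssim\|H\|+A,\qquad|b(v)-b(v')|\lesssim(\|H\|+A)|v-v'|^{1/10}.$$

*Proof.* We have $\mathcal C_F-\mathcal C=\mathcal C_H+\log t\,P\,\mathrm{Lor}_h$. Its time derivative is
$$-P(v)\,N_{H-G_h^\infty}(t,t\hat v)=O(At^{-9/8}).\tag{24}$$
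This proves the convergence and the first bound. It also gives, for $t\ge1$,
$$b(v)=\mathcal C_H(t,v)+t\log t\;P(v)N_H(t,t\hat v)+O(At^{-1/9}).\tag{25}$$
As in (5), the first two terms have Lipschitz constant $\lesssim\|H\|t$ in $v$. Choose $t=|v-v'|^{-9/10}$. ∎

Let $S(z,v)=(z+b(v),v)$. This shear preserves measure and marginals. By Lemma 4, composition with $S^{\pm1}$ preserves $\mathcal D$. By (13), a function transported by $F$ from $f_0\in\mathcal D$ satisfies the second condition in (2) if and only if
$$f_0=h\circ S\circ\Omega.\tag{26}$$
Let $G[F]$ be the advanced field for this $f_0$.

**Proposition 12.** Let $F^1,F^2$ be admissible, and fix $T_0\in\mathbb R$. Put
$$D(t)=\sup_{s\ge t,\ x}|F^1-F^2|(s,x),\qquad U(t)=\int_t^\infty\langle s\rangle D(s)\,ds<\infty,\qquad\phi(U)=U\log(2+1/U).$$
Then, for $t\ge T_0$,
$$|G[F^1]-G[F^2]|(t,x)\lesssim\langle t\rangle^{-5/2}\phi(U(t)).\tag{27}$$
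The constant depends only on $a,q,T_0$ and bounds for $\|h\|$, $\|F_+\|$, $\|F^i\|$ and $A$.

*Proof.* Parametrize both families of characteristics by the label $\ell=S\circ\Omega(p)$. Both fields are then integrals against $h(\ell)\,d\ell$. Both weights $\lambda(p)$ are comparable to $\lambda(\ell)$.

For a fixed label, $\delta Y\to0$ and $\delta V\to0$ at infinity. By (11), $t\,\delta V(t)\to0$, and hence $\delta X\to0$. Fix $t\ge T_0$ and write $U=U(t)$. Letting $t_1\to\infty$ in (10) gives
$$|\delta X(s)|+\gamma^{-1}\langle s\rangle|\delta V(s)|\lesssim U\qquad(s\ge t).$$

The functions $s\mapsto s-t-|X^i(s)-x|$ have slope $\gtrsim1/\lambda$ and differ by $O(U)$. So the advanced times satisfy $|s^1-s^2|\lesssim\lambda U$. By symmetry assume $s^1\le s^2$. Put $r=\min(r^1,r^2)$, for which (14) and (15) still hold. Note that $r\lesssim R^1\lesssim\langle s^1\rangle$. By (7),
$$|V^1(s^1)-V^2(s^2)|\lesssim\frac{\lambda U}{\langle s^1\rangle}\lesssim\frac{\lambda U}r,\qquad|\delta R|+r|\delta n|+|\delta y|\lesssim\lambda U .$$

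By (16), the Coulomb kernels differ by $O(\lambda^5r^{-2}\min(1,U/r))$. By (14), their contribution is
$$\lesssim\langle t\rangle^{-3}U\log(2+\langle t\rangle/U)\lesssim\langle t\rangle^{-5/2}\phi(U).$$

On the segment joining $X^1(s)$ to $X^2(s)$, we have $|\nabla F^2|\lesssim\lambda^2\langle s\rangle^{-2}$. This follows from (6) and convexity when $s\gg\lambda$, and from $|\nabla F^2|\lesssim\langle s\rangle^{-1}$ otherwise. Using (7) as well,
$$|\dot V^1(s^1)-\dot V^2(s^2)|\lesssim\lambda^3\langle t\rangle^{-2}U+D(t+r/2).$$
Also $|\delta(R^{-1}W)|\lesssim\lambda^5Ur^{-2}$. The radiation kernels therefore differ by at most a constant times
$$\lambda^6\Big(\frac U{\langle t\rangle r^2}+\frac U{\langle t\rangle^2r}+\frac{D(t+r/2)}r\Big).$$
By (14) and (15), their contribution is $\lesssim\langle t\rangle^{-3}U$. ∎

The function $\phi$ is increasing and $\int_0^1dU/\phi(U)=\infty$. By Osgood's lemma, a bounded function $U\ge0$ on $[T_0,\infty)$ must vanish if
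$$U(t)\le C\int_t^\infty\langle s\rangle^{-3/2}\phi(U(s))\,ds\qquad(t\ge T_0).\tag{28}$$

## 5. Proofs of Theorems 1 and 2

### Existence in Theorem 1

Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $\chi_T=\chi(\sigma/T)$. Then $\chi_T=1$ for $t\ge T-1$, and $\chi_1\equiv1$. Consider
$$\mathcal H=\big\{H\in\mathcal X:\ \|H\|\le1,\ \ |H-\chi_TG_h^\infty|\le t^{-17/8}\text{ for }t\ge1\big\}.$$
This set is closed under locally uniform convergence. For $H\in\mathcal H$, the field $F_++H$ is admissible with $A\le1+CMT^{1/8}$. Define
$$\Psi(H)=\chi_T\,G[F_++H].$$

*Invariance.* Here constants depend only on $\Lambda,a,q$. The expression (24) is $O(t^{-9/8}+Mt^{-1}\mathbf 1_{t\le T})$, so $|b|\lesssim1+M\log T$. Apply Lemma 4 to $S$ with $L=C(1+M)\log(2T)$, and then Proposition 8. The function (26) satisfies
$$\|f_0\|\lesssim M(1+M)^{q+2}\log^{q+2}(2T).$$
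On the support of $\chi_T$ we have $\sigma\ge T/2$ and $|\nabla\chi_T|\lesssim1/\sigma$. Proposition 10 therefore gives
$$\|\Psi(H)\|\lesssim\|f_0\|\,T^{a-1}\log(2T),\qquad|\Psi(H)-\chi_TG_h^\infty|\lesssim\|f_0\|\,T^{-1/8}t^{-17/8}.$$
Since $(1-a)/5<\min(1-a,\frac18)$, condition (3) with small $\varepsilon$ implies $\Psi(\mathcal H)\subset\mathcal H$. The same estimates, applied with $F=0$ and $f_0=h$, provide an element $H_0=\chi_TG$ of $\mathcal H$.

*Convergence.* Let $H_{n+1}=\Psi(H_n)$, and fix $T_0$. Let $U_n(t)$ be the supremum, over $i,j\ge n$, of the function $U(t)$ associated with $F_++H_i$ and $F_++H_j$. These functions are uniformly bounded on $[T_0,\infty)$ and decrease with $n$. By (27),
$$U_{n+1}(t)\le C\int_t^\infty\langle s\rangle^{-3/2}\phi(U_n(s))\,ds .$$
Their limit satisfies (28), so it vanishes. By (27) again, $H_n$ converges uniformly on each set $\{t\ge T_0\}$, and the limit $H\in\mathcal H$ satisfies $\Psi(H)=H$.

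Let $F=F_++H$, and transport (26) by $F$. Where $\chi_T=1$ we have $F=F_++G$, so Maxwell's equations hold there. By (18), $\|G(t)\|_{L^2}\lesssim t^{-1/2}$ for $t\ge1$. Thus $(f,F)$ is a dispersive solution with the required state on $[T,\infty)$, and on $\mathbb R$ if $T=1$.

### Uniqueness in Theorem 1

Let $(f,F)$ be a dispersive solution on $I$ with future state $(h,F_+)$. If $I=[T,\infty)$, extend $F$ to $t<T$ by
$$F(t,x)=\big(1-4(T-t)/\langle x\rangle\big)_+F(T,x).$$
On the support of the extension, $\tau_\pm\sim_T\langle x\rangle$. Hence the extended field lies in $\mathcal X$. Extend $f$ by transport, and let $G$ be its advanced field.

On $I$, the field $F-F_+-G$ solves the vacuum equations. Its $L^2$ norm is constant and tends to zero, so it vanishes. By (2) and (13), $h$ and $f_0\circ\Omega^{-1}$ have the same marginal. By (19), $F$ is admissible. Hence (26) holds, and $F=F_++G[F]$ on $I$.

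For two such solutions, (27) gives (28) for every $T_0\in I$. So the fields agree on $I$. The characteristics with equal labels then agree on $I$, as in the proof of Proposition 12. So do the distribution functions. ∎

### Proof of Theorem 2

(a) Let $G$ be the advanced field of $f$, and put $F_+=F-G$. By Proposition 10, $F_+\in\mathcal F$, $\|G(t)\|_{L^2}\to0$, and $F$ is admissible for $(f_0\circ\Omega^{-1},F_+)$. The correction $\mathcal C$ depends on the distribution only through its marginal. So
$$h_+=f_0\circ\Omega^{-1}\circ S^{-1}\in\mathcal D$$
gives a future state. Time reversal gives the past state.

The kinetic energy has derivative $\iint\hat v\cdot E\,f$. The field energy has the opposite derivative, by Poynting's identity and the decay of $F$. Letting $t\to\pm\infty$ proves the energy identity.

(b) Theorem 1 with $T=1$, its time reverse, and (a) define $\mathscr S^{\pm1}$ on $\mathcal B$. If $(h_*,F_*)\in\mathcal B$ is the given state, the construction gives $\|F\|\le\Lambda+1$ and $\|f_0\|\lesssim\|h_*\|\le1$. Proposition 10 gives $\|F-F_\pm\|\lesssim\|f_0\|$. Proposition 8 and Lemmas 4 and 11 give $\|h_\pm\|\sim\|f_0\|$. This proves the bounds.

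For continuity, take a convergent sequence of states in $\mathcal B$, with solutions $(f_n,F_n)$. By Arzelà–Ascoli, every subsequence has a further subsequence along which $f_n(0)$, $F_n$ and both states converge locally uniformly. The flows then converge, so the limit $(f,F)$ is a dispersive solution on $\mathbb R$.

Its states are the limits of the states, for two reasons. First, the advanced fields converge pointwise: their kernels converge away from the trajectories, and (14) is uniform in $n$. Second, $\Omega_n\to\Omega$ and $b_n\to b$, by the uniform rates (8) and (25). The same holds in the past.

Uniqueness in Theorem 1 now identifies $(f,F)$ independently of the subsequence. Finally, on bounded subsets of $\mathcal D\times\mathcal F$, locally uniform convergence implies convergence in the energy distance, by dominated convergence. ∎

## 6. Proof of Theorem 3

### Part (a)

Put $J[\psi](t,x)=\frac1{2\pi}\int_{\mathbb S^2}\psi(t-x\cdot\omega,\omega)\,d\omega$ and
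$$F_\Phi=-J\big[\partial_u(\Phi,\ \omega\times\Phi)\big].\tag{29}$$
This is a superposition of plane vacuum waves. The divergence theorem on $\mathbb S^2$, applied to $\omega_j\Phi(t-x\cdot\omega,\omega)$, gives
$$N_{F_\Phi}=-J[\Theta],\qquad\Theta=u\,\partial_u\Phi+\Phi+\omega\,\mathrm{div}_\omega\Phi .$$
To bound $\|F_\Phi\|$, it therefore suffices to show the following. If $\psi$ satisfies the bounds (4) up to order $2j$, with constant $1$, then
$$|J[\psi]|\lesssim\tau_+^{-a}\quad(j=0),\qquad|J[\partial_u^j\psi]|\lesssim\tau_+^{-1}\tau_-^{1-j-a}\quad(j=1,2).$$

Write $x=\rho e$ with $|e|=1$. The first bound follows from $\int_{-1}^1\langle t-\rho\mu\rangle^{-a}d\mu\lesssim\tau_+^{-a}$. The others are immediate when $\rho\le\tau_+/4$.

Otherwise, let $\bar\psi(u,\mu)$ be the mean of $\psi(u,\cdot)$ over the circle $\omega\cdot e=\mu$. As a function of the polar angle, it is even about both poles. Hence $|\partial_\mu^j\bar\psi|\lesssim\|\psi(u,\cdot)\|_{C^{2j}}$ by Whitney's theorem on even functions [W]. Integration by parts gives
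$$-J[\partial_u\psi]=\frac{\psi(t-\rho,e)-\psi(t+\rho,-e)}\rho-\frac1\rho\int_{-1}^1(\partial_\mu\bar\psi)(t-\rho\mu,\mu)\,d\mu .\tag{30}$$
This proves the case $j=1$. For $j=2$, apply (30) to $\partial_u\psi$ and integrate the last term by parts once more. That term is then $O(\rho^{-2}\tau_-^{-a})$, which suffices.

Formula (30) also gives $\rho F_\Phi(u+\rho,\rho\omega)\to(\Phi,\omega\times\Phi)$. By (18), $F-F_\Phi=O(\tau_+^{-2})$ for $t\ge T$. This proves (a).

### Part (b)

Constants now depend on the solution, and $\eta>0$ may decrease from line to line.

*Step 1: $F$ is $C^1$.* Consider the expression for $\nabla_xG$ in the proof of Proposition 10. The contributions of $r\le\epsilon$ tend to zero uniformly with $\epsilon$. So every term is continuous in $(t,x)$, except possibly the one containing $\ddot V(s)$. Its coefficient is continuous away from the trajectory and is $O(\lambda^4/r)$.

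For $t$ in the interval of existence, let $o(t)$ be the supremum, over points with time at least $t$, of the essential oscillation of $\nabla_{t,x}F$ at the point. Since $F_\Phi\in C^1$, (18) gives $o(t)=O(t^{-5/2})$ as $t\to\infty$.

The essential oscillation of $\ddot V$ at $s$ is $\lesssim o(s)$. Fatou's lemma, (15) and Maxwell's equations give
$$o(t)\lesssim_{T_0}\langle t\rangle^{-3}\int_t^\infty\langle s\rangle o(s)\,ds\qquad(t\ge T_0).$$
By Gronwall's inequality, $o=0$. Hence $F\in C^1$.

*Step 2: velocity averages.* Put $F^\infty=F_\Phi+G_h^\infty$. On every cone $|x|\le\theta t$ with $\theta<1$,
$$|\nabla_x^jF^\infty|\lesssim t^{-1-a-j}\qquad(j\le2,\ t\ge1).\tag{31}$$
For $F_\Phi$, differentiate (29). For $G_h^\infty$, use homogeneity, and use $x-t\hat v$ as integration variable near the singularity; the marginal of $h$ is $C^2$. It follows that $\nabla_v^j\mathcal C=O(t^{1-a})$ for $j\le2$, locally uniformly in $v$. Also $\mathcal C=O(t^{1-a})$ globally.

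Let $\ell_t=(Y(t)-\mathcal C(t,V(t)),V(t))$. By (8) and Lemma 11, $|\ell_t-S\circ\Omega(p)|\lesssim\lambda^2t^{-\eta}$. Interpolate between the Lipschitz bound and the decay of $h$. Using also the Hölder continuity of $S\circ\Omega$ and (10), we get
$$f(t,x,v)=h\big(x-t\hat v-\mathcal C(t,v),v\big)+O(\lambda_t^{-9}t^{-\eta}),\tag{32}$$
$$|f(t,x',v)-f(t,x,v)|\lesssim\lambda_t^{-9}|x-x'|^\eta\qquad(|x-x'|\le\tfrac12).\tag{33}$$

Let $|\varphi|+|\nabla\varphi|\le\langle v\rangle^2$. For $|x|\le\theta t$ and large $t$, we claim that
$$\int\varphi f(t,x,v)\,dv=t^{-3}\Big[\varphi(v)\langle v\rangle^5\int h(z,v)\,dz\Big]_{\hat v=x/t}+O(t^{-3-\eta}).\tag{34}$$
Lemma 9 handles the error in (32). It also handles the region $|\hat v-x/t|\ge t^{-1/4}$, where $\lambda_t\gtrsim t^{3/4}$. On the remaining ball, the map $\hat v\mapsto z=x-t\hat v-\mathcal C$ has derivative $-t(\mathrm{Id}+O(t^{-a}))$. Its image contains $\{|z|\le t^{3/4}/2\}$. Changing variables proves (34).

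*Step 3: the gradient of the field.* We claim that
$$|\nabla_x(G-G_h^\infty)|\lesssim t^{-3-\eta}\qquad(|x|\le\theta t).\tag{35}$$
In (22) we now have $\alpha\lesssim\lambda t^{-1-a}$, which bounds its left side by $C\lambda^6r^{-8/3}t^{-(1+a)/3}$. Together with (20) and (21), this gives $\nabla_x(G-G^0)=O(t^{-3-a/3})$.

To compare $\nabla_xG^0$ with $\nabla_xG_h^\infty$, split the singular integrals into three parts. Use a smooth cutoff at distance comparable to $\epsilon t$, where $\epsilon=(1-\theta)/4$.

- Distances below $1/t$ contribute $O(t^{-3-\eta})$ to each principal value, by (33) and the regularity of the marginal.
- For the local terms and distances between $1/t$ and $2\epsilon t$, (34) bounds the difference by $O(t^{-3-\eta}\log t)$.
- For distances above $\epsilon t$, compare $(X(t),V(t))$ with $(t\hat v,v)$ for each characteristic. By (8) and the bounds on $\Gamma$, the difference is $O(t^{-3-a})$.

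This proves (35).

*Step 4: $f$ is $C^1$.* Write $\ell_t=(Z,V)$, so that $X=Z+t\hat V+\mathcal C(t,V)$. With $K=K_F(t,X,\hat V)$,
$$\dot V=K,\qquad\dot Z=-tP(V)\big[K-K_{F^\infty}(t,t\hat V,\hat V)\big]-\nabla_v\mathcal C(t,V)\,K .$$
The bracket equals
$$K_{G-G_h^\infty}(t,X,\hat V)+\int_0^1\nabla_xK_{F^\infty}\big(t,t\hat V+\vartheta(Z+\mathcal C),\hat V\big)\,d\vartheta\;(Z+\mathcal C).$$
On compact sets of $(Z,V)$ we have $\nabla_{Z,V}X=O(t)$. By (19), (31) and (35), the gradient of the right side of the system is $O(t^{-1-\eta}+t^{-2a})$, which is integrable in time.

Hence $\ell_t$ converges in $C^1_{\rm loc}$ as a function of $(X(T),V(T))$. So $f(T)=h\circ\lim\ell_t$ is $C^1$. By Step 1 the flow is $C^1$, and thus so is $f$.

### Part (c)

Now $|\Theta|\lesssim\langle u\rangle^{-a'}$. Put $k_0=\langle v\rangle-v\cdot\omega\ge1/(2\langle v\rangle)$. As $t\to\infty$, $\mathcal C_{F_\Phi}(t,v)$ converges to
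$$c_\infty(v)=\frac1{2\pi}(\mathrm{Id}-\hat v\otimes\hat v)\int_{\mathbb S^2}\frac1{k_0}\int_0^\infty\Theta(u,\omega)\,du\,d\omega .$$
The convergence is uniform, because it is locally uniform and $\int k_0^{-1}d\omega\to0$ as $|v|\to\infty$. Since $|\nabla_vk_0|+|\nabla_v^2k_0|\lesssim k_0$, the function $c_\infty$ and its first two derivatives are bounded.

The substitution $h\mapsto h(z+c_\infty(v),v)$ therefore preserves $\mathcal D$, the hypothesis of (b), and the marginal. Applying Theorem 1 and parts (a), (b) to the substituted function proves (c). ∎
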